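# A Sharp Phase Transition for Frogs with Drift on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the frog model with drift on $\mathbb Z^d$, in every dimension $d\ge2$ and for all values of its parameters. We prove that the transition between transience and recurrence is sharp. Either the frogs are confined to a cone, with exponential tails, or an arbitrarily small density of additional frogs makes the model recurrent. Confinement is an open condition, and it is equivalent to exponential decay of the probability of travelling against the drift. At the threshold the model is recurrent, unless the visited sites form a half-space up to subpolynomial errors. The proofs use finite-size criteria and a shift argument, which shows that additional frogs push sideways paths against the drift.

## 1 Introduction and main results

In the frog model each site $x\in\mathbb Z^d$ carries $\eta_x$ particles, called frogs. Initially the frogs at the origin are awake and all others sleep. Frogs that are awake perform independent random walks and wake all frogs at the sites they visit. The model is *recurrent* if almost surely the origin is visited infinitely often, and *transient* otherwise.

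Telcs and Wormald [15] proved recurrence for simple random walks and one frog per site. For walks with drift, Gantert and Schmidt [11] settled the case $d=1$. Döbler and Pfeifroth [7] showed that heavy tails of $\eta_x$ force recurrence in every dimension, and Kosygina and Zerner [14] proved a general zero-one law. Döbler, Gantert, Höfelsauer, Popov and Weidner [6] studied one frog per site in dimension $d\ge2$, with step distribution
$$\pi_{w,\alpha}(\pm e_1)=\frac{w(1\pm\alpha)}2,\qquad \pi_{w,\alpha}(\pm e_i)=\frac{1-w}{2(d-1)}\quad(2\le i\le d).$$
They found recurrent and transient regimes near the boundary of the parameter square. Their comparisons with percolation and branching random walks do not describe the transition between these regimes. That transition is the subject of this article.

Throughout, $d\ge2$ and $w,\alpha\in(0,1)$. The $\eta_x$ are independent copies of a random variable $\eta\ge1$ with finite mean, so that $\eta\equiv1$ is the model of [6]. We denote the model by $\operatorname{FM}(d,\pi_{w,\alpha},\eta)$ and its set of visited sites by $FC$. Let $\eta^{+s}$ be the sum of $\eta$ and an independent Poisson variable of mean $s$, and let $|\cdot|$ be the supremum norm. We call the model *confined* if there are $C,\theta,\beta>0$ such that
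$$\mathbb P(x\in FC)\le Ce^{\theta x_1-\beta|x|}\qquad\text{for all }x\in\mathbb Z^d.\tag{1}$$

Our main result says that there is no phase between confinement and recurrence.

**Theorem 1.1.** *Exactly one of the following holds.*

*(i) $\operatorname{FM}(d,\pi_{w,\alpha},\eta)$ is confined. In this case the expected number of visits to the origin is finite, and for some $c>0$ almost surely all but finitely many visited sites lie in the cone $\{x_1\ge c|x|\}$. Moreover, $\operatorname{FM}(d,\pi_{w',\alpha'},\eta^{+s})$ is confined for all $(w',\alpha',s)$ close to $(w,\alpha,0)$.*

*(ii) $\operatorname{FM}(d,\pi_{w,\alpha},\eta^{+s})$ is recurrent for every $s>0$.*

**Corollary 1.2.** *There is $s_c\in[0,\infty)$ such that $\operatorname{FM}(d,\pi_{w,\alpha},\eta^{+s})$ is confined for $s<s_c$, not confined for $s=s_c$, and recurrent for $s>s_c$.*

The next two theorems involve no additional frogs. They apply to the model of [6] at every parameter, including the critical ones. The first shows that confinement can be read off along the axis, and that the rate of decay does not jump at the transition.

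**Theorem 1.3.** *The limit $\gamma=-\lim_{n}\frac1n\log\mathbb P(-ne_1\in FC)$ exists, and the model is confined if and only if $\gamma>0$. Further, $\gamma$ tends to $0$ as $(w,\alpha)$ approaches any parameter at which the model is not confined.*

**Theorem 1.4.** *Suppose that the model is transient but not confined, and let $\varepsilon>0$. Then almost surely all but finitely many sites with $x_1\ge|x|^\varepsilon$ are visited, and only finitely many sites with $x_1\le-|x|^\varepsilon$ are visited.*

We do not exclude the situation of Theorem 1.4, although by Corollary 1.2 it can occur only at $s=s_c$. Nor do we prove the monotonicity in $w$ and $\alpha$ conjectured in [6].

Frogs with finite lifetimes undergo a different transition, between extinction and survival [2]. Its sharpness for a fixed lifespan was proved by Angel, de la Riva, Hermon and Shi [3]. In our model the cluster is always infinite, and the problem is closer to Lipschitz percolation [5] and to the orthant model [12]. For the latter, Beekenkamp [4] proved exponential decay beyond the threshold at which the cluster is contained in a cone.

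Several of our ideas have precedents. The finite-size criterion is in the spirit of Duminil-Copin and Tassion [8]. The proof of Theorem 1.3 is inspired by Hutchcroft's tilted susceptibility [13], and that of Theorem 1.4 by the anisotropic crossing estimates of [9]. The shift argument extends Durrett's proof that the edge speed of oriented percolation is strictly monotone [10], and it is combined with a local comparison in the manner of Aizenman and Grimmett [1].

Section 2 collects notation and basic estimates. The theorems are proved in Section 3, and Section 4 lists open problems.

## 2 Preliminaries

### Notation

We write $x=(x_1,\bar x)$ with $\bar x\in\mathbb Z^{d-1}$, and put $B_r=\{\bar x:|\bar x|\le r\}$ and $H_n=\{x:x_1=n\}$. Intervals are intervals of integers. We call $e_1$ the *downward* direction, $-e_1$ the *upward* direction, and the remaining directions *lateral*. The model is invariant under permutations and sign changes of the lateral coordinates.

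All trajectories are sampled in advance. We write $x\to y$ if some frog starting at $x$ visits $y$. A *frog path* is a sequence $x=x^0\to x^1\to\dots\to x^k=y$ with $k\ge0$, and it *uses* the sites $x^0,\dots,x^{k-1}$. We write $x\overset D\leadsto y$ if such a path exists using only sites of $D$. This event depends only on the frogs starting in $D\setminus\{y\}$. We omit $D$ if $D=\mathbb Z^d$, so that $FC=\{y:0\leadsto y\}$. For sets, $X\overset D\leadsto Y$ means that $x\overset D\leadsto y$ for some $x\in X$ and $y\in Y$.

The positive constants $c,C$ may change from line to line and may depend on $d,w,\alpha$ and the law of $\eta$.

### Some facts about random walks

Let $(S_n)$ be a $\pi_{w,\alpha}$-walk started at $0$. Put $\psi(\lambda)=\mathbb E\,e^{\lambda\cdot S_1}$ and $\theta_0=\log\frac{1+\alpha}{1-\alpha}$.

**Lemma 2.1.**

*(i) $\mathbb P(S\text{ visits }H_{-n})=e^{-\theta_0n}$ for $n\ge0$.*

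*(ii) For every $M$ there is $c>0$ such that $\mathbb P(S\text{ visits }y)\ge c\,y_1^{-(d-1)/2}$ whenever $y_1\ge1$ and $|\bar y|\le M\sqrt{y_1}$.*

*(iii) For $\theta\in(0,\theta_0)$ there is $\beta>0$ with $\sum_y\mathbb P(S\text{ visits }y)e^{-\theta y_1+\beta|y|}<\infty$.*

*(iv) For $n,u\ge1$, the probability that $S$ visits a site with $y_1\le n$ and $|\bar y|\ge u$ is at most $2d\,e^{-c\min(u,u^2/n)}$.*

*Proof.* Parts (i) and (ii) are Lemmas 2.3 and 2.2 of [6]; the latter comes from [7]. For (iii), note that $\psi(-\theta e_1)<1$. For small $\beta$ the sum is therefore at most $\sum_{e=\pm e_i}\sum_n\psi(-\theta e_1+\beta e)^n<\infty$.

For (iv), a Taylor expansion gives $C,\beta_0>0$ such that $\psi(\lambda)\le1$ for $\lambda=-C\beta^2e_1\pm\beta e_i$, $i\ge2$ and $0<\beta\le\beta_0$. The maximal inequality for the supermartingales $e^{\lambda\cdot S_k}$ bounds the probability by $2d\,e^{-\beta u+C\beta^2n}$. Take $\beta=\min(\beta_0,u/(2Cn))$. ∎

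Since $\mathbb P(S\text{ visits }y)\le\mathbb P(0\to y)\le\mathbb E[\eta]\,\mathbb P(S\text{ visits }y)$, these estimates carry over to the relation $\to$ up to constants.

### Some results about frogs

The steps of a frog are not positively associated. The following lemma replaces the FKG inequality.

**Lemma 2.2.** *Consider a random directed graph on a countable set in which the sets of out-neighbours of different vertices are independent. For vertices $x,y,y'$ and a set $T$,*

*(i) $\mathbb P(x\leadsto T)\ge\mathbb P(x\leadsto y)\,\mathbb P(y\leadsto T)$,*

*(ii) $\mathbb P(x\leadsto y,\ y'\leadsto T,\ x\not\leadsto T)\le\mathbb P(x\leadsto y)\,\mathbb P(y'\leadsto T)$.*

*Proof.* Reveal the set $\mathcal A$ of vertices reachable from $x$, one vertex at a time. The out-neighbourhoods of the other vertices keep their original joint law. If $\mathcal A\cap T=\emptyset$, every path to $T$ avoids $\mathcal A$. On this event the conditional probability of $y'\leadsto T$ is thus at most $\mathbb P(y'\leadsto T)\mathbf 1_{\{y'\notin\mathcal A\}}$. This gives (ii).

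With $y'=y$ it also gives $\mathbb P(y\leadsto T,\,x\not\leadsto T)\le\mathbb P(x\not\leadsto y)\,\mathbb P(y\leadsto T)$. Subtracting from $\mathbb P(y\leadsto T)$ yields (i). ∎

The lemma applies to $\overset D\leadsto$, since we may delete the edges leaving sites outside $D$. Next we show that the frogs always fill a cone.

**Lemma 2.3.** *There is $\kappa>0$ such that $\mathbb P(0\not\leadsto y)\le Ce^{-cy_1}$ whenever $|\bar y|\le\kappa y_1$.*

*Proof. Step 1.* Let $n$ be large, let $m=\lfloor n/(2d+4)\rfloor$, and put $V_i=(2im,(2i+1)m]\times B_{\sqrt n}$ for $1\le i\le d$. Let $X\subseteq[0,m]\times B_{\sqrt n}$ have $N\ge1$ elements, and let $y\in[n-1,n]\times B_{\sqrt n}$. We claim that with probability at least $1-Ce^{-c\min(N,n)}$ a frog path leads from $X$ to $y$ using only $X\cup V_1\cup\dots\cup V_d$.

Put $V_0=X$. By Lemma 2.1(ii), a frog from $V_{i-1}$ hits any given site of $V_i$ with probability at least $cn^{-(d-1)/2}$. Also $|V_i|$ is of order $n^{(d+1)/2}$. Reveal one frog from each reached site of $V_{i-1}$ in turn. While less than half of $V_i$ is covered, the number of new sites covered by the next frog has mean at least $cn$. Its second moment is at most $Cn^2$, by comparison with the time spent in a slab of width $m$. By the Paley–Zygmund inequality, this number is at least $cn$ with probability at least $c$.

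Hence $N'$ reached sites of $V_{i-1}$ produce at least $\min(cnN',|V_i|/2)$ reached sites of $V_i$, except with probability $e^{-cN'}$. After $d$ rounds half of $V_d$ is reached. The frogs there all miss $y$ with probability at most $e^{-cn}$. This proves the claim.

*Step 2.* Let $L$ be a large square. With probability tending to $1$, a frog from $0$ visits at least $c\sqrt L$ sites of $[1,\sqrt L]\times B_{\sqrt L}$ in its first $\sqrt L$ steps. Apply Step 1 with $n=L$. For any $\delta>0$, all large $L$ and any $\bar v\in B_{\sqrt L}$, with probability at least $1-\delta$ both $(L-1)e_1$ and $(L,\bar v)$ are reached from $0$ using only the levels $0,\dots,L-2$.

*Step 3.* By translation, let the target be $ne_1$ and the starting point $(0,X_0)$, with $|X_0|\le\kappa n$. Suppose that $(kL,X_k)$ has been reached. Obtain $X'$ by moving each coordinate of $X_k$ towards $0$ by $\sqrt L$, stopping at $0$. Step $k$ *succeeds* if both $((k+1)L-1,X_k)$ and $((k+1)L,X')$ are reached from $(kL,X_k)$ using only the levels $kL,\dots,(k+1)L-2$. In that case set $X_{k+1}=X'$. Otherwise let $X_{k+1}=X_k+\xi$ be the lateral position at which the first frog from $(kL,X_k)$ first hits $H_{(k+1)L}$. By Lemma 2.1(iv), $\mathbb E\,e^{2|\xi|/\sqrt L}\le C_1$ uniformly in large $L$.

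Let $I_k$ be the indicator that step $k$ succeeds and $|X_k|\le\sqrt L$. Put $W_k=e^{|X_k|/\sqrt L}$. On success we have $W_{k+1}e^{-I_k}\le W_k/e$. So the Cauchy–Schwarz inequality gives
$$\mathbb E\bigl[W_{k+1}e^{-I_k}\mid\text{earlier steps}\bigr]\le\bigl(e^{-1}+\sqrt{C_1\delta}\bigr)W_k\le W_k/2,$$
once $\delta$ is fixed small enough and $L$ accordingly. With $J=\lfloor m/L\rfloor$ and $N=\sum_{k<J}I_k$ we get $\mathbb E\,e^{-N}\le2^{-J}e^{\kappa n/\sqrt L}$. For small $\kappa$ this yields $\mathbb P(N\le J/4)\le e^{-cn}$.

Each step with $I_k=1$ reaches a site of $[0,m]\times B_{\sqrt L}$ on a level congruent to $-1$ modulo $L$, whose frogs have not been examined. Step 1 finishes the proof. ∎

**Lemma 2.4.** *If the model is transient, then almost surely only finitely many of the sites $-ne_1$, $n\in\mathbb N$, are visited. In particular $\mathbb P(0\leadsto-ne_1)\to0$.*

*Proof.* By Lemma 2.3, almost surely for every $y$ we have $-ne_1\leadsto y$ and $0\leadsto ne_1$ for all large $n$. If the claim fails, then $\mathbb P(FC=\mathbb Z^d)>0$. By ergodicity of the shift by $e_1$, almost surely there are arbitrarily large $n$ such that $ne_1$ leads to every site. Hence $FC=\mathbb Z^d$ almost surely. The events $\{x\to0\}$ are independent, and their probabilities have infinite sum by Lemma 2.1(ii). So the model is recurrent. ∎

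### Two criteria for confinement

**Lemma 2.5.** *Let $Q\ni0$ be a box, and let $(Q_z)_{z\in\mathbb Z^d}$ be the natural tiling by its translates, with $Q_0=Q$. Let $\Lambda\supseteq Q$ be a finite union of these cells. The model is confined if, for some $\theta,\beta>0$,*
$$\sum_{z:\,Q_z\not\subseteq\Lambda}\mathbb P\bigl(Q\overset\Lambda\leadsto Q_z\bigr)e^{-\theta z_1+\beta|z|}\le1.\tag{2}$$

*Proof.* Let $u_n(z)$ be the probability that a frog path with at most $n$ steps leads from $Q$ to $Q_z$. Reveal the frogs in $\mathcal A=\{x\in\Lambda:Q\overset\Lambda\leadsto x\}$. If $Q_z\not\subseteq\Lambda$, such a path has a last site in $\mathcal A$. The next site lies outside $\Lambda$, and the rest of the path uses only unrevealed frogs. Therefore
$$u_n(z)\le\sum_{z':\,Q_{z'}\not\subseteq\Lambda}\mathbb P\bigl(Q\overset\Lambda\leadsto Q_{z'}\bigr)u_{n-1}(z-z').$$
Choose $C$ such that $Ce^{\theta z_1-\beta|z|}\ge1$ whenever $Q_z\subseteq\Lambda$. By induction, $u_n(z)\le Ce^{\theta z_1-\beta|z|}$ for all $n$ and $z$. This implies (1), with other constants. ∎

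For example, take $\eta\equiv1$ and $Q=\Lambda=\{0\}$. The lemma gives confinement when $\min_\theta\psi(-\theta e_1)<\frac12$, that is, when $w(1-\sqrt{1-\alpha^2})>\frac12$.

For $r,\ell\in\mathbb N$ let $Q=[0,\ell)\times B_r$ and $\Lambda=[-\ell,2\ell)\times B_{3r+1}$. Define
$$\begin{aligned}\mathrm{Up}(r,\ell)&=\bigl\{Q\overset\Lambda\leadsto[-2\ell,-\ell)\times B_{5r+2}\bigr\},\\ \mathrm{Side}(r,\ell)&=\bigl\{Q\overset\Lambda\leadsto[-\ell,2\ell)\times(B_{5r+2}\setminus B_{3r+1})\bigr\}.\end{aligned}$$

**Lemma 2.6.** *There is $p_0=p_0(d)>0$ with the following property. Let $a\in(0,1]$ and $M\ge1$. If the model is not confined, then for all large $r$ and all $\ell$ with $r^a\le\ell\le Mr$, one of the events $\mathrm{Up}(r,\ell)$ and $\mathrm{Side}(r,\ell)$ has probability greater than $p_0$.*

*Proof.* Suppose that both probabilities are at most $p_0$. We verify (2) with $\beta=1$. The sum runs over $|z|\ge2$, and we split it into three parts.

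The terms with $z_1=|z|$ contribute at most $\sum_{k\ge2}(2k+1)^{d-1}e^{(1-\theta)k}$. We fix $\theta=\theta(d)$ such that this is at most $\frac13$.

The other terms with $|z|=2$ contribute at most $5^de^{2\theta+2}p_0$. We fix $p_0$ such that this is at most $\frac13$.

For each remaining $z$, a single frog from $\Lambda$ must either rise by $|z|\ell/3$, or move laterally by $|z|r/3$ while descending by at most $2|z|Mr$. By Lemma 2.1 this has probability at most $Cr^de^{-c|z|r^a}$, where $c$ depends on $M$. These terms contribute at most $\frac13$ for large $r$. ∎

## 3 Proofs

We first show that confinement is stable. We then prove Theorems 1.3 and 1.4, which both enter the proof of Theorem 1.1.

### Stability of confinement

**Proposition 3.1.** *A confined model has all the properties listed in Theorem 1.1(i).*

*Proof.* Probabilities are at most $1$, so we may raise the right-hand side of (1) to a power in $(0,1)$. Thus we can assume $\theta<\theta_0$. The expected number of visits to $0$ is then at most
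$$C\sum_x\mathbb P(0\leadsto x)\,\mathbb P(x\to0)\le C\sum_xe^{\theta x_1-\beta|x|}e^{-\theta x_1}<\infty.$$
The statement about the cone follows from (1) and the Borel–Cantelli lemma, with $c=\beta/(2\theta)$.

Choose $\beta'\in(0,\beta)$ such that $\psi(-\theta e_1+\beta'e)<1$ for all $e=\pm e_i$. By (1), for a large box $\Lambda$,
$$\sum_{y\notin\Lambda}\mathbb P\bigl(0\overset\Lambda\leadsto y\bigr)e^{-\theta y_1+\beta'|y|}<1.$$
This sum is continuous in $(w,\alpha,s)$ near the given point. Indeed, stopping all walks at time $t$ gives a continuous function, and changes the sum by at most $C(\Lambda)\sum_e\sum_{n>t}\psi(-\theta e_1+\beta'e)^n$. This error tends to $0$ locally uniformly. Now apply Lemma 2.5 with $Q=\{0\}$. ∎

### Exponential decay implies confinement

Exponential decay along the axis does not obviously prevent fast lateral spreading. The idea is that many visited sites on one level offer many independent attempts to climb, and this would slow down the decay. As a consequence the weighted volume of the cluster in a box of width $R$ is much smaller than $R$. Then one of the $R$ nested boxes satisfies (2).

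Let $L_n=\{x:-n<x_1\le0\}$ and $a_n=\mathbb P(0\overset{L_n}\leadsto H_{-n})$. Disjoint slabs are independent, so $a_{n+m}\ge a_na_m$. Hence $\gamma^*=-\lim\frac1n\log a_n$ exists and $a_n\le e^{-\gamma^*n}$. By Lemma 2.1(i), $\gamma^*\le\theta_0$.

**Lemma 3.2.** *For every $\varepsilon>0$ there is $K\in\mathbb N$ such that for all $n\in\mathbb N$ the following has probability at least $K^{-1}e^{-(\gamma^*+\varepsilon)n}$. There is a frog path from $0$ to $-ne_1$ which uses only sites of $(-n,0]\times B_{Kn}$ and whose steps have length at most $K$.*

We call such a path, or a translate of it, a *bridge* of height $n$.

*Proof.* Choose $m$ and $M$ such that, with probability at least $e^{-(\gamma^*+\varepsilon/2)m}$, a path leads from $0$ to $\{-m\}\times B_M$ using only $(-m,0]\times B_M$. Concatenate $i=\lfloor n/(2m)\rfloor$ such paths in consecutive slabs. Some endpoint $(-im,\bar u)$ is reached in this way with probability at least $(2iM+1)^{-(d-1)}e^{-(\gamma^*+\varepsilon/2)im}$. The mirror image of this event in the next $im$ levels leads back to the axis. The frog at $-2ime_1$ covers the remaining distance, which is less than $2m$, with probability bounded below. The polynomial factor is absorbed by $e^{-\varepsilon n/2}$. ∎

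**Lemma 3.3.** *Suppose $\gamma^*>0$. Put $A=(2d+1)/\gamma^*$, $n=\lceil A\log R\rceil$ and $\Lambda=[-n,n]\times B_R$. As $R\to\infty$, uniformly in $|k|\le n$,*
$$\Sigma_k:=\sum_{\bar y\in B_R}\mathbb P\bigl(0\overset\Lambda\leadsto(k,\bar y)\bigr)\le R^{o(1)}e^{\gamma^*k}.$$

*Proof.* Fix $\varepsilon>0$ and take $K$ from Lemma 3.2. Constants may depend on $\varepsilon$. Put $m=2n+1$. Let $X$ be the number of sites of $\{-n-1\}\times B_R$ that are reached from $ne_1$ using only the levels $-n,\dots,n$. Place a bridge from $ne_1$ to $0$, and another from $(k,\bar y)$ to $(-n-1,\bar y)$. By Lemma 2.2(i),
$$\mathbb E X\ge K^{-2}e^{-(\gamma^*+\varepsilon)(m+k)}\,\Sigma_k.\tag{3}$$

For $i\ge1$ put $N_i=K(4Ki+1)^{d-1}e^{(\gamma^*+\varepsilon)i}$, and put $N_0=1$. If $X\ge N_i$, we can select at least $Ke^{(\gamma^*+\varepsilon)i}$ of the reached sites at mutual distances greater than $2Ki$. Bridges of height $i$ from these sites depend on disjoint sets of unexamined frogs. One of them is present with probability at least $\frac12$. Hence
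$$\mathbb P(X\ge N_i)\le2a_{m+i}\le2e^{-\gamma^*(m+i)},$$
and this bound also holds for $i=0$. For large $R$ we have $X\le|B_R|<N_n$, so
$$\mathbb E X\le\sum_{i=0}^{n-1}N_{i+1}\,\mathbb P(X\ge N_i)\le Cn^de^{\varepsilon n}e^{-\gamma^*m}.$$
Together with (3) this gives $\Sigma_k\le Cn^de^{5\varepsilon n}e^{\gamma^*k}$. As $\varepsilon$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 1.3.* By Lemma 2.2(i), the limit $\gamma$ exists and equals $\inf_n\bigl(-\frac1n\log\mathbb P(0\leadsto-ne_1)\bigr)$. Each of these probabilities is a supremum of continuous functions of $(w,\alpha)$. So $\gamma$ is upper semicontinuous, and the last assertion follows from the equivalence. Confinement clearly implies $\gamma>0$, and Lemma 3.2 gives $\gamma\le\gamma^*$. It remains to show that
$$\gamma^*>0\quad\text{implies confinement.}\tag{4}$$

We use the notation of Lemma 3.3. Put $\sigma=1/(4A)$ and $\theta=\gamma^*-\sigma$, so that $\theta A\ge2d$. For $x\in\Lambda$ let $W(x)=\mathbb P(0\overset\Lambda\leadsto x)e^{-\theta x_1}$. The sum of $W$ over level $k$ is at most $R^{o(1)}e^{\sigma k}$, and therefore $\chi:=\sum_xW(x)\le R^{1/4+o(1)}$.

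For $1\le r\le R$ and $\Lambda_r=[-n,n]\times B_r$, decomposing at the last step gives
$$\varphi_r:=\sum_{y\notin\Lambda_r}\mathbb P\bigl(0\overset{\Lambda_r}\leadsto y\bigr)e^{-\theta y_1}\le\sum_{x\in\Lambda_r}W(x)\sum_{v:\,x+v\notin\Lambda_r}\mathbb P(0\to v)e^{-\theta v_1}.$$
We bound the inner sum by Lemma 2.1(iii), according to the way in which $x+v$ leaves $\Lambda_r$.

For lateral exits the inner sum is at most $Ce^{-\beta(r-|\bar x|)}$. Averaged over $r$, these exits contribute at most $C\chi/R$.

For upward exits we use the exponent $\theta+\frac34\sigma<\theta_0$. The inner sum is at most $Ce^{-\frac34\sigma(n+x_1)}$. The contribution is at most $R^{o(1)}e^{-\sigma n/2}\le R^{-1/8+o(1)}$.

For downward exits we use the exponent $\theta/2$. The inner sum is at most $Ce^{-\theta(n-x_1)/2}$. Since $W(x)\le e^{-\theta x_1}$, the contribution is at most $Ce^{-\theta n/2}(\chi+|\Lambda|)\le CR^{-d}(\chi+|\Lambda|)$.

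All three bounds tend to $0$, so $\varphi_r<1$ for some $R$ and $r$. By dominated convergence this remains true with an additional factor $e^{\beta|y|}$, for small $\beta>0$. Lemma 2.5 now gives (4). ∎

### Transient models that are not confined

We measure how far the frogs have to descend in order to spread over a lateral distance $R$. If this depth grows like a power of $R$, then at suitable scales spreading over a small cell costs little depth. Crossings of boxes can then be turned into connections between given points. A likely upward crossing would give recurrence, and a likely lateral crossing of a thin slab would reduce the depth. So both are unlikely, which is impossible by Lemma 2.6.

**Proposition 3.4.** *Suppose that the model is transient and not confined. Let $\varepsilon,p>0$. For all large $n$, with probability at least $1-n^{-p}$, we have $x\leadsto y$ for all $x,y$ with $|x|,|y|\le n$ and $y_1\ge x_1+n^\varepsilon$.*

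*Proof.* For $r,t\in\mathbb N$, let $b(r,t)$ be the probability that $x\not\leadsto y$ for some $x,y\in[0,4t]\times B_r$ with $y_1\ge x_1+t$. For $q\ge1$ put
$$G_q(r)=\sup_{t\in\mathbb N}\ t\,b(r,t)^{1/q}.$$
This is non-decreasing in $q$, and $G_q(r)\le C(q)\,r$ by Lemma 2.3.

Given $R$, and given $r\le R$ and $t\le L$, let $E(r,t,L)$ be the event that $x\leadsto y$ whenever $x,y\in[-L,L]\times B_{2R}$, $y_1\ge x_1+t$ and $|\bar x-\bar y|\le r$. By inserting intermediate points below $x$, it suffices to consider pairs with $y_1\le x_1+2t$. Each such pair lies in a translate of $[0,4t]\times B_{2r}$ by a vector of $t\mathbb Z\times r\mathbb Z^{d-1}$. Hence
$$\mathbb P\bigl(E(r,t,L)^c\bigr)\le C\,\frac Lt\Bigl(\frac Rr\Bigr)^{d-1}b(2r,t).\tag{5}$$
Apply (5) with $R=r=2n$, $L=n$ and $t=\lfloor n^\varepsilon\rfloor$, where we may assume $\varepsilon<1$. We see that the proposition holds if $G_q(r)\le r^{o(1)}$ for every $q$.

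Suppose that this fails. Then there are $\zeta\in(0,1)$ and $q\ge d/\zeta$ such that $G_q(r)/r^\zeta$ is unbounded. From now on constants may depend on $\zeta$ and $q$. Let $R$ run through the infinitely many scales at which this ratio sets a new record above $1$, and put $h=G_q(R)$. Then $R^\zeta\le h\le CR$, and $G_q(r)\le(r/R)^\zeta h$ for all $r\le R$. For $2r\le R$, inequality (5) becomes
$$\mathbb P\bigl(E(r,t,L)^c\bigr)\le C\,\frac rR\,\frac Lt\Bigl(\frac ht\Bigr)^q.\tag{6}$$

We will choose small constants $\rho,\rho_0,\delta$, in this order, and set
$$r=\lceil\rho R\rceil,\qquad r_0=\lceil\rho_0R\rceil,\qquad \ell=\lceil\delta h\rceil.$$
For large $R$, Lemma 2.6 applies to $(r,\ell)$. It therefore suffices to show that both of its events have probability at most $p_0$.

*Lateral crossings.* Suppose that $\mathbb P(\mathrm{Side}(r,\ell))>p_0$. By the pigeonhole principle there are $\bar u,\bar v\in r_0\mathbb Z^{d-1}$, with $a:=|\bar v-\bar u|\in[r,7r]$, such that the following has probability at least $p_1=c\rho_0^{2(d-1)}$. There is a crossing which starts within lateral distance $r_0$ of $\bar u$ and ends within lateral distance $r_0$ of $\bar v$.

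This event depends on a slab of thickness $3\ell$. For $t\in\mathbb N$, the levels $[t,2t]$ contain $\lfloor t/(3\ell)\rfloor$ disjoint vertical translates of the slab. On $E(r_0,t,3t)$, a crossing in any of them connects $(0,\bar u)$ to $(3t,\bar v)$. Hence
$$\mathbb P\bigl(0\not\leadsto(3t,\bar v-\bar u)\bigr)\le C\rho_0(h/t)^q+e^{-p_1\lfloor t/(3\ell)\rfloor}\le C\rho_0(h/t)^q,$$
provided that $(\delta/p_1)^q\le\rho_0$. Combining two symmetric images of this connection gives
$$\mathbb P(0\not\leadsto6te_1\pm2ae_i)\le C\rho_0(h/t)^q\qquad(t\in\mathbb N,\ 2\le i\le d).\tag{7}$$

Now let $t\ge h/2$. Any two points of the grid $\mathcal L=2a\mathbb Z^{d-1}\cap B_{2R}$ are joined by at most $N=\lceil2d/\rho\rceil$ grid steps. Put $t'=\lfloor t/(20(N+1))\rfloor$. Let $E'$ be the event that $z\leadsto z+6t'e_1\pm2ae_i$ for all $z\in(6t'\mathbb Z\cap[0,4t])\times\mathcal L$, both signs and all $i\ge2$. By (7), $E'$ fails with probability at most $C(\rho)\rho_0(h/t)^q$.

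On $E'\cap E(7r,\lceil t/4\rceil,4t)$, we have $x\leadsto y$ for all $x,y\in[0,4t]\times B_R$ with $y_1\ge x_1+t$. Indeed, first descend from $x$ by at least $\lceil t/4\rceil$ to a nearby grid point. Then take at most $N$ grid steps to a grid point laterally near $y$. The total descent so far is at most $\lceil t/4\rceil+0.3t$, which leaves enough room to descend to $y$. Using (6), we obtain
$$b(R,t)\le\bigl(C\rho+C(\rho)\rho_0\bigr)(h/t)^q\le\bigl(h/(2t)\bigr)^q,$$
if first $\rho$ and then $\rho_0$ are small. The final bound is trivial for $t<h/2$. Thus $G_q(R)\le h/2$, a contradiction. So $\mathbb P(\mathrm{Side}(r,\ell))\le p_0$ for large $R$.

*Upward crossings.* Suppose that $\mathbb P(\mathrm{Up}(r,\ell))>p_0$ for infinitely many $R$. Put $t=\lfloor\ell/4\rfloor$. By (6) there is $\rho_1>0$ such that, with $r_1=\lceil\rho_1R\rceil$, the event $E(r_1,t,2\ell)$ fails with probability at most $p_0/2$. If both events occur, then $(-t,\bar u)\leadsto(-\ell+t,\bar v)$ for some $\bar u,\bar v\in r_1\mathbb Z^{d-1}\cap B_{2R}$. The number of such pairs is bounded in $R$.

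Hence $\mathbb P(0\leadsto(-k,\bar x))\ge c'$ for $k=\ell-2t$, some $\bar x$, and a constant $c'>0$ independent of $R$. By reflection and Lemma 2.2(i), $\mathbb P(0\leadsto-2ke_1)\ge(c')^2$. Since $k\to\infty$, this contradicts Lemma 2.4. ∎

*Proof of Theorem 1.4.* By Proposition 3.4 and the Borel–Cantelli lemma, the event of that proposition, with exponent $\varepsilon/2$, holds almost surely for all large $n$. Taking $n=|x|$, we get $0\leadsto x$ for all but finitely many $x$ with $x_1\ge|x|^\varepsilon$. In the same way, all but finitely many $x$ with $x_1\le-|x|^\varepsilon$ lead to $-\lfloor|x|^\varepsilon/2\rfloor e_1$. By Lemma 2.4, only finitely many of these $x$ can be visited. ∎

We record one more consequence.

**Lemma 3.5.** *Suppose that the model is transient and not confined, and let $p\ge1$. The probability that $x\leadsto y$ for some $x,y$ with $|x|,|y|\le n^p$, $x_1\ge0$ and $y_1\le-n$ tends to $0$ as $n\to\infty$.*

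*Proof.* Let $t=\lfloor n/4\rfloor$. By Proposition 3.4, with probability tending to $1$, we have $-te_1\leadsto x$ and $y\leadsto-(n-t)e_1$ for all $x$ and $y$ in the given ranges. So the probability in question is at most $\mathbb P(0\leadsto-(n-2t)e_1)+o(1)$. Now apply Lemma 2.4. ∎

### Adding frogs

Let $\mathbb P_s$ denote the law of the model with $\eta^{+s}$ frogs per site. We show that additional frogs turn a lateral crossing into an upward one.

Stop the exploration of the cluster when it leaves a vertical cylinder. If the explored set is closed under a downward shift, then the entire continuation can be shifted upwards without meeting this set. So lifting the exit points lifts the end of the path. Each of many nested cylinders offers such an opportunity. To make the closure property exact we add downward edges of logarithmic length, which are almost always redundant by Lemma 2.3. They force us to lift by a logarithmic height, and this is cheap when $\gamma^*=0$.

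Fix $A>0$. For large $r$ put $\ell=\lceil r^{1/10}\rceil$, $j=\lceil A\log r\rceil$ and $n=\lceil\sqrt r\rceil$. Let $D_u=\mathbb Z\times B_u$. The *modified graph* has an edge from $x$ to $y$ if
$$\bigl(x\to y\ \text{ and }\ |\bar y-\bar x|\le\ell\bigr)\qquad\text{or}\qquad y=x+je_1.$$
We write $x\Rightarrow y$ if this graph has a path from $x$ to $y$ that uses only sites of $D_r$. For $k\in\mathbb Z$ let
$$T_k=\{y\notin D_r:y_1\le-k\},\qquad f_s(k)=\mathbb P_s(0\Rightarrow T_k).$$

**Proposition 3.6.** *Suppose that the model with $s=0$ is not confined. For every $s\in(0,1]$ and all large $r$, we have $f_s(2n)\ge\frac12f_0(-2\ell)$.*

*Proof.* Fix $k\in\mathbb Z$ and $t\in[0,1]$. For $y\in D_r$ put $y'=y-je_1$ and
$$E_y=\{0\Rightarrow y,\ \ y'\Rightarrow T_k,\ \ 0\not\Rightarrow T_k\}.$$

*Step 1: the shift.* Let $0\le u\le r/2-\ell$. Let $\mathcal A$ be the set of sites reachable from $0$ by modified paths lying entirely in $D_u$. Let $Y$ be the set of endpoints outside $D_u$ of edges from $\mathcal A$. Then $Y\subseteq D_{u+\ell}\setminus D_u$. The downward edges give $\mathcal A\subseteq\mathcal A-je_1$. Reveal the frogs in $\mathcal A$, one site at a time. This determines $Y$, and the frogs outside $\mathcal A$ keep their original law.

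If $0\Rightarrow T_{k-j}$, then the part of the path after its last site in $\mathcal A$ leads from $Y$ to $T_{k-j}$ and avoids $\mathcal A$. Translating this event by $-je_1$ gives the event that $Y-je_1\Rightarrow T_k$ by a path avoiding $\mathcal A-je_1$. Both events depend only on frogs outside $\mathcal A$, so they have the same conditional probability. Hence $\mathbb P_t(Y-je_1\Rightarrow T_k)\ge f_t(k-j)$, and therefore
$$\sum_{y\in D_{u+\ell}\setminus D_u}\mathbb P_t(E_y)\ge f_t(k-j)-f_t(k).$$
Summing over $u=0,\ell,2\ell,\dots$ yields
$$\sum_{y\in D_{r/2}}\mathbb P_t(E_y)\ge\Bigl\lfloor\frac r{2\ell}\Bigr\rfloor\bigl(f_t(k-j)-f_t(k)\bigr).\tag{8}$$

*Step 2: a local comparison.* By (4) we have $\gamma^*=0$ for the model with $s=0$. Apply Lemma 3.2 with $\varepsilon=1/(10A)$. Under $\mathbb P_t$, a bridge from $y$ to $y'$ is present with probability at least $\phi:=K^{-1}e^{-\varepsilon j}\ge cr^{-1/10}$. It uses only the box $Q_y=y+(-j,0]\times B_{Kj}$. For $y\in D_{r/2}$ and large $r$, it is a modified path in $D_r$.

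Let $\mathbb P'$ be $\mathbb P_t$ conditioned on the frogs outside $Q_y$, and let $p=\mathbb P'(0\Rightarrow T_k)$. Lemma 2.2 applies to $\mathbb P'$ and gives
$$\mathbb P'(E_y)\le\mathbb P'(0\Rightarrow y)\,\mathbb P'(y'\Rightarrow T_k)\le p/\phi.$$
Also $\mathbb P'(E_y)\le1-p$. Together these imply $\mathbb P'(E_y)\le2p(1-p)/\phi$.

Let $V_x$ be the conditional variance of $\mathbf 1_{\{0\Rightarrow T_k\}}$ given the frogs at all sites other than $x$. The Efron–Stein inequality bounds the variance of a function of independent variables by the sum of such expected conditional variances. Thus $p(1-p)\le\sum_{x\in Q_y}\mathbb E'V_x$. Taking expectations and summing over $y$, we get
$$\sum_{y\in D_{r/2}}\mathbb P_t(E_y)\le\frac{Cj^d}{\phi}\sum_x\mathbb E_tV_x.\tag{9}$$

*Step 3: the derivative.* Condition on the frogs at all sites other than $x$. Either $V_x=0$, or $0\Rightarrow T_k$ holds exactly when some frog from $x$ visits a certain set. In the second case, let $g$ be the probability that one frog visits this set, and let $\bar p$ be the probability that no frog from $x$ does. Then
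$$V_x=\bar p(1-\bar p)\le(\mathbb E\eta+1)\,\bar p\,g.$$
Here $\bar p\,g$ is the conditional probability that the connection is absent and is created by one extra frog at $x$. Increasing $t$ adds frogs at rate $1$ at every site. So the lower right derivative of $t\mapsto f_t(k)$ is at least $(\mathbb E\eta+1)^{-1}\sum_x\mathbb E_tV_x$.

Put $\lambda=r^{3/4}$. Since $c\,\phi\,r/(\ell j^d)\ge\lambda$ for large $r$, inequalities (8) and (9) give
$$\frac{d}{dt}f_t(k)\ge\lambda\bigl(f_t(k-j)-f_t(k)\bigr)$$
for all $k$ and almost every $t\in[0,1]$. The function $e^{\lambda t}f_t(k)$ is non-decreasing in $t$, so
$$e^{\lambda s}f_s(k)\ge f_0(k)+\lambda\int_0^se^{\lambda t}f_t(k-j)\,dt.$$
Iterating, we find $f_s(k)\ge\mathbb E\,f_0(k-Nj)$, where $N$ is Poisson with mean $\lambda s$. For large $r$ we have $2n-Nj\le-2\ell$ with probability at least $\frac12$. As $f_0$ is non-increasing, the proposition follows. ∎

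*Proof of Theorem 1.1.* By Proposition 3.1, a confined model satisfies (i) and violates (ii). Suppose now that the model is not confined, but that it is transient under $\mathbb P_s$ for some $s>0$. By monotonicity we may take $s\le1$. The model is not confined under $\mathbb P_s$ either, so Lemma 3.5 applies to $\mathbb P_s$. We use the notation of Proposition 3.6, with $A$ so large that $r^{2d+2}\,\mathbb P_0(0\not\leadsto je_1)\to0$. This is possible by Lemma 2.3.

By Lemma 3.5, $\mathbb P_0(\mathrm{Up}(r,\ell))\le\mathbb P_s(\mathrm{Up}(r,\ell))\to0$. So Lemma 2.6 gives $\mathbb P_0(\mathrm{Side}(r,\ell))>p_0$ for all large $r$. By Lemma 2.1(iv), except with probability $Cr^de^{-c\ell}$, every step of such a crossing has lateral length at most $\ell$. There are at most $Cr^{d-1}\ell$ possible starting points. Translating the likeliest of them to the origin, we obtain $f_0(-2\ell)\ge r^{-d}$. Proposition 3.6 now yields
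$$f_s(2n)\ge\tfrac12r^{-d}.$$

By Lemma 2.1(i), except with probability $Cr^{d-1}e^{-\theta_0n}$, no frog from $D_r\cap\{x_1\ge0\}$ reaches $H_{-n}$ and no frog from $D_r\cap\{x_1>-2n\}$ reaches $H_{-3n}$. On this event, stop a path from $0$ to $T_{2n}$ at its first site with $x_1\le-2n$, and keep the part after its last site with $x_1\ge0$. This is a modified path from $(-n,0)\times B_r$ to $(-3n,-2n]\times B_{2r}$ which uses only $(-2n,0)\times B_r$. Hence a path of this kind exists with $\mathbb P_s$-probability at least $\frac14r^{-d}$.

The translates of this event by $3ire_2$, $0\le i<r^{d+1}$, are independent. So with probability tending to $1$, one of them occurs. The corresponding boxes contain at most $Cr^{2d+1}$ sites. By the choice of $A$, with probability tending to $1$ we have $x\leadsto x+je_1$ for all these sites $x$, and then the modified path can be replaced by a frog path.

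Thus, with $\mathbb P_s$-probability tending to $1$, there are $x,y$ with $|x|,|y|\le r^{d+3}$, $x_1\ge-n$, $y_1\le-2n$ and $x\leadsto y$. After a shift by $ne_1$, this contradicts Lemma 3.5. ∎

*Proof of Corollary 1.2.* By monotonicity and Proposition 3.1, the set of $s\ge0$ at which the model is confined has the form $[0,s_c)$. For large $s$, the sites whose frogs visit all $2d$ neighbours form a supercritical site percolation. Then $\mathbb P_s(0\leadsto-ne_1)$ is bounded away from $0$, so $s_c<\infty$. Finally, apply Theorem 1.1 to $\eta^{+s_c}$. ∎

## 4 Open Problems

The first question concerns the one case left undecided by Corollary 1.2.

**Question 4.1.** *Is the model recurrent at $s=s_c$? Equivalently, is every transient model confined?*

A positive answer would show that the transient parameters of [6] form an open set. By Proposition 3.4, it would suffice to prove that $G_q(r)\ge r^\zeta$ infinitely often, for some $q$ and some $\zeta>0$, in every model that is not confined. This corresponds to a positive roughness exponent for directed percolation depinning; see [16] for the physics literature.

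Our proof of recurrence gives no bound on the time needed to reach a site.

**Question 4.2.** *For $s>s_c$, does the set of sites visited by time $n$ almost surely contain a ball of radius $cn$ around the origin for all large $n$?*

Finally, the monotone critical curve of [6, Conjecture 4.1] remains open. Theorem 1.1 suggests studying it through the open set of confined parameters, each of which is certified by the finite-volume inequality (2).

## References

[1] M. Aizenman and G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63 (1991), 817–835.

[2] O. S. M. Alves, F. P. Machado and S. Yu. Popov, *Phase transition for the frog model*, Electron. J. Probab. 7 (2002), no. 16.

[3] O. Angel, D. de la Riva, J. Hermon and Y. Shi, *Existence and sharpness of the phase transition for the frog model on transitive graphs*, arXiv:2512.06640.

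[4] T. Beekenkamp, *Sharpness of the phase transition for the orthant model*, arXiv:2101.11308.

[5] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, *Lipschitz percolation*, Electron. Commun. Probab. 15 (2010), 14–21.

[6] C. Döbler, N. Gantert, T. Höfelsauer, S. Popov and F. Weidner, *Recurrence and transience of frogs with drift on $\mathbb Z^d$*, arXiv:1709.00038.

[7] C. Döbler and L. Pfeifroth, *Recurrence for the frog model with drift on $\mathbb Z^d$*, Electron. Commun. Probab. 19 (2014), no. 79.

[8] H. Duminil-Copin and V. Tassion, *A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model*, Comm. Math. Phys. 343 (2016), 725–745.

[9] H. Duminil-Copin, V. Tassion and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

[10] R. Durrett, *Oriented percolation in two dimensions*, Ann. Probab. 12 (1984), 999–1040.

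[11] N. Gantert and P. Schmidt, *Recurrence for the frog model with drift on $\mathbb Z$*, Markov Process. Related Fields 15 (2009), 51–58.

[12] M. Holmes and T. S. Salisbury, *Phase transitions for degenerate random environments*, arXiv:1911.03037.

[13] T. Hutchcroft, *Nonuniqueness and mean-field criticality for percolation on nonunimodular transitive graphs*, J. Amer. Math. Soc. 33 (2020), 1101–1165.

[14] E. Kosygina and M. P. W. Zerner, *A zero-one law for recurrence and transience of frog processes*, Probab. Theory Related Fields 168 (2017), 317–346.

[15] A. Telcs and N. C. Wormald, *Branching and tree indexed random walks on fractals*, J. Appl. Probab. 36 (1999), 999–1011.

[16] K. J. Wiese, *Theory and experiments for disordered elastic manifolds, depinning, avalanches, and sandpiles*, arXiv:2102.01215.
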